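\documentclass[a4paper,oneside,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{constr}[prop]{Construction}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\otr}{\mathrm{otr}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\smod}{\mathrm{smod}_R}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\uC}{\underline{\mathcal{C}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dQ}{\overline{Q}}
\newcommand{\ba}{\overline{a}}
\newcommand{\by}{\overline{y}}

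\title{Quartic BV structures and necklace Lie bialgebras\\ from a commuting substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Perry showed that the necklace Lie bialgebra of a quiver has an augmented version, in which arrows are duplicated instead of deleted, and that traces map it to quartic Batalin--Vilkovisky algebras in symmetric monoidal $\Pi$-categories. We give a short proof of this theorem in its full generality, both graded and ungraded. The quartic operator is the substitution $a\mapsto a+aya$ followed by a constant odd contraction of the auxiliary arrows $y$. Two substitutions commute and two contractions anticommute, so the operator squares to zero. The bialgebra axioms follow because, in a suitable category, evaluation at a single representation is left inverse to the trace map. This also answers Perry's question on the injectivity of the odd trace.
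\end{abstract}

\tableofcontents

\section{Introduction}

Cyclic paths in a double quiver span an involutive Lie bialgebra (IBL algebra) $(\cN,\br^-,\delta^-)$, whose operations delete an arrow $a$ together with its reverse $\ba$ and reconnect the loose ends \cite{Gin,BLB,Sch}. The associated Batalin--Vilkovisky (BV) operator on $\bigwedge\cN$ is carried by an odd trace to a constant-coefficient operator on a space of quiver representations, and there is a parallel theory for a graded module $\cN_\gr$ in which the reversed arrows are odd \cite{Bar,PP}. The analogue for surfaces is treated in \cite{ANPS}.

Perry \cite{Per} found a second, \textit{augmented} structure $(\br^+,\delta^+)$, which duplicates the two arrows, and matched it with BV operators having quartic coefficients. His representation varieties live in an arbitrary $\otimes$-cocomplete symmetric monoidal $\Pi$-category. To show that the quartic operators square to zero, he bounds the order of a commutator of categorical differential operators and then cancels string diagrams in polynomial degrees two and three. The IBL axioms for $\cN$ rest on a separate term-by-term calculation, modelled on \cite[App.~C]{PP}. Those for $\cN_\gr$ come from an injective trace map, obtained by describing its target explicitly and comparing bases. We know of no other proof of these results.

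The proof given here avoids these calculations by means of two observations. The first is that the quartic operator factors as
\[
    \cO\xrightarrow{\ \Phi\ }P\otimes\cO\xrightarrow{\ \omega\otimes\id\ }\cO,
    \qquad \Phi(a)=a+aya,
\]
where $\cO$ is the algebra of functions on the representation variety, $y$ is an infinitesimal arrow opposite to $a$, and $\omega$ is an odd functional on the algebra $P$ of infinitesimals. Substituting twice gives
\[
    a+aya+aza+ayaza+azaya,
\]
which is symmetric in $y$ and $z$, whereas $\omega\otimes\omega$ is antisymmetric. Hence the square of the operator vanishes. The second observation is that the target of the trace map need not be computed. If the strands of Brauer diagrams are labelled by paths, then the quiver has a tautological representation in which the trace of a necklace is that necklace itself.

Several ingredients are borrowed. The plan of deducing necklace identities from an injective trace map, using a cocompleted diagram category, is Perry's \cite[\S5]{Per}. Diagram categories with labelled strands go back to Kelly and Laplaza \cite{KL}; see \cite{MS,SS} for super versions and \cite{GS} for the closely related Fock space of an algebra. Our trace computations extend the constant-coefficient ones of \cite{Bar,PP,Per}, and are written in Penrose's abstract index notation \cite{Pen}. Finally, it is classical that the vector fields $x\mapsto xyx$ on a space of matrices commute (see \cite{Koe}). What we add is the factorisation of the quartic operators through these fields, and the left inverse to the trace.

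\subsection*{Conventions}
Everything is linear over a commutative ring $R$ in which $2$ is invertible. (Lemma \ref{lem:diffops} and the statements about Poisson brackets do not use this assumption.) The category $\cC$ is symmetric monoidal, with symmetry $\sigma$, and is \textit{$\otimes$-cocomplete}: small colimits exist and $\otimes$ preserves them in each variable. We fix a finite quiver $Q$ with double $\dQ$. Paths are read from left to right, and $e_\nu$ is the constant path at the vertex $\nu$.

\subsection*{Outline and summary of results}
In \S\ref{sec:prelim} we define the necklace operations, the operators on representation varieties and the trace maps. The theorem to be proved collects Propositions 4.1, 4.6, 5.5 and 5.6, Theorems 4.7 and 5.7, and Corollary 5.8 of \cite{Per}.

\begin{thm}[Perry]\label{thm:main}
Let $\cC$ be a $\otimes$-cocomplete symmetric monoidal $\Pi$-category with dualisable objects $(c_\nu)_{\nu\in Q_0}$. In statements about $\widetilde h^\vee$, let each $c_\nu$ carry an odd involution. For either sign $\pm$:
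\begin{enumerate}
    \item $(S\widetilde h^\vee,\widetilde\Delta^\pm)$ and $(Sh_\gr^\vee,\nabla^\pm)$ are BV algebras in $\cC$.
    \item The map $\otr:S\Pi\cN\to\uC(1,S\widetilde h^\vee)$ intertwines $\Delta^\pm=2\br^\pm-\delta^\pm$ with $\widetilde\Delta^\pm$, and the map $\tr_\gr:S\cN_\gr\to\uC(1,Sh^\vee_\gr)$ intertwines $\Delta_\gr^\pm=\br_\gr^\pm+\delta_\gr^\pm$ with $\nabla^\pm$.
    \item $\Delta^\pm$ and $\Delta^\pm_\gr$ are BV operators, $(\cN,\br^\pm,\delta^\pm)$ is an IBL algebra, and $(\cN_\gr,\br_\gr^\pm,\delta_\gr^\pm)$ is an odd IBL algebra.
\end{enumerate}
\end{thm}

The substitution $\Phi$ is introduced in \S\ref{sec:subst}, where it also gives the Poisson counterpart of the theorem. Parts 1 and 2 are proved in \S\ref{sec:BV}. In \S\ref{sec:inj} we show that each trace map is split injective for a suitable $\cC$ (Theorem \ref{thm:inj}), and deduce Part 3. For $\otr$, injectivity was left open in \cite[\S6]{Per}. We assume no result of \cite{Per}, nor the classical case of Part 3. Beyond the basic formalism of supercategories and duals, the only theorem we import is the existence of Day convolution.

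\section{Preliminaries}\label{sec:prelim}

\subsection{Parity and differential operators}\label{sec:parity}

A \textbf{symmetric monoidal $\Pi$-category} is a linear symmetric monoidal category $\cC$ with an object $\pi$ satisfying $\sigma_{\pi,\pi}=-\id$ and an isomorphism $\xi:\pi\otimes\pi\to1$. Calling maps $\pi\otimes x\to y$ \textit{odd maps} $x\to y$ produces a symmetric monoidal supercategory $\uC$ \cite{BE}, in which
\begin{equation}\label{eq:koszul}
    (f\otimes g)\circ(f'\otimes g')=(-1)^{|g||f'|}ff'\otimes gg',\qquad
    (f\otimes g)\circ\sigma=(-1)^{|f||g|}\sigma\circ(g\otimes f).
\end{equation}
Conversely, a symmetric monoidal supercategory containing an odd isomorphism $\zeta:\pi\to1$ arises in this way from its category of even maps: take $\xi=-\zeta\otimes\zeta$ and identify an odd map $f$ with $f\circ(\zeta\otimes\id)$. When no $\pi$ is given, we put $\uC=\cC$ and regard all maps as even.

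Let $A$ be a commutative monoid in $\cC$. We describe maps $A^{\otimes n}\to A$ by formulas in letters $x_1,\dots,x_n$ that name the tensor factors, and write $x_I=\prod_{i\in I}x_i$. A map $D\in\uC(A,A)$ is a \textbf{differential operator of order $\leq k$} if
\begin{equation}\label{eq:order}
    \sum_{I\subset\{1,\dots,k+1\}}(-1)^{|I|}D(x_Ix_0)\,x_{I^c}=0
\end{equation}
as a map $A^{\otimes(k+2)}\to A$. It is a \textbf{BV operator} if it is odd, has order $\leq2$, kills the unit and squares to zero. The free commutative monoid on $V$ is $SV=\bigoplus_nS^nV$, where $S^nV=(V^{\otimes n})_{S_n}$. Any $f\in\uC(S^jV,SV)$ defines an operator on $SV$ by the usual $S_n$-invariant formula
\begin{equation}\label{eq:Df}
    D_f(x_1\cdots x_n)=\sum_{|K|=j}f(x_K)\,x_{K^c}\qquad\text{on }V^{\otimes n}.
\end{equation}
The next lemma recovers \cite[Thms.~2.11, 2.22]{Per}.

\begin{lem}\label{lem:diffops}
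$D_f$ has order $\leq k$ whenever $j\leq k$. Every map $S^{\leq k}V\to SV$ in $\uC$ extends uniquely to a differential operator of order $\leq k$.
\end{lem}
\begin{proof}
Evaluate the left side of \eqref{eq:order} for $D_f$ with each $x_i$ a product of factors $V$. A set $K$ of $j$ factors meets only a proper subset $I_K$ of the blocks $x_1,\dots,x_{k+1}$, so its term has coefficient $\sum_{I\supset I_K}(-1)^{|I|}=0$. As $D_f$ vanishes on $S^{<j}V$ and equals $f$ on $S^jV$, choosing $f_0,\dots,f_k$ in turn gives $\sum_jD_{f_j}$ any prescribed restriction to $S^{\leq k}V$. For uniqueness, let $n>k$ and restrict \eqref{eq:order} to $x_0=1$, to $V$ in the variables $x_1,\dots,x_k$, and to $S^{n-k}V$ in $x_{k+1}$. This determines $D$ on $S^nV$ from its values in lower degrees.
\end{proof}

\subsection{Necklace operations}\label{sec:necklaces}

Let $\cN$ and $\cN_\gr$ be the quotients of the path algebra $R\dQ$ by supercommutators for the following two gradings. The arrows $a\in Q_1$ are always even, while their reverses $\ba$ are even for $\cN$ and odd for $\cN_\gr$. For $a\in Q_1$ put $\langle a,\ba\rangle=1$ and $\langle\ba,a\rangle=-(-1)^{|\ba|}$; all other pairs of arrows have pairing zero. Omitting the subscript `gr', the operations of \cite{Per} are in both cases
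\begin{align*}
    \br^-(w,w')&=\sum(-1)^{|u||b|}\langle a,b\rangle\,uv,&
    \delta^-(w)&=\tfrac12\sum(-1)^{|u||b|}\langle a,b\rangle\,u\otimes v,\\
    \br^+(w,w')&=\sum(-1)^{|u|+|v||b|}\langle a,b\rangle\,auabvb,&
    \delta^+(w)&=\tfrac12\sum(-1)^{|u|+|v||a|+|b|}\langle a,b\rangle\,aub\otimes bva.
\end{align*}
For the brackets, one sums over occurrences of arrows $a$ in $w$ and $b$ in $w'$, after rotating these closed paths into the forms $au$ and $bv$. For the cobrackets, one sums over ordered pairs of occurrences in $w$, after rotating it into the form $aubv$. Each rotation contributes its Koszul sign, and $u,v$ may be constant paths.

Exchanging $(a,u)$ with $(b,v)$ shows that the operations are antisymmetric on $\cN$ and graded symmetric on $\cN_\gr$. Indeed, in the graded case $|a|+|b|=1$, and the change in the displayed exponent is the sum of the Koszul exponents of the input and of the output. The former is $|a||v|+|b||u|+|u||v|$, and the latter is $(|u|+1)(|v|+1)$ for $\delta^+$ and $|u||v|$ otherwise.

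Write $L$ for $\Pi\cN$ or $\cN_\gr$, and $[w]\in L$ for the class of $w$. On $L$ the operations are odd and symmetric. They form an \textbf{odd IBL algebra} if
\begin{equation}\label{eq:IBL}
\begin{gathered}
    \br(\br\otimes\id)\mathfrak S_3=0,\qquad
    \mathfrak S_3(\delta\otimes\id)\delta=0,\qquad
    \br\,\delta=0,\\
    \delta\,\br+\mathfrak S_2(\br\otimes\id)(\id\otimes\sigma)(\delta\otimes\id)\mathfrak S_2=0,
\end{gathered}
\end{equation}
where $\mathfrak S_n$ is the sum of the cyclic permutations of $n$ factors. For $L=\Pi\cN$ these are the ordinary Jacobi, coJacobi, involutivity and cocycle conditions on $\cN$.

Extending $\br$ and $\delta$ to $SL$ by \eqref{eq:Df} defines the operators $\Delta^\pm$ and $\Delta^\pm_\gr$ of Theorem \ref{thm:main}. To treat both signs together, set for $a\in Q_1$
\begin{equation}\label{eq:FG}
    (F,G)=\begin{cases}(e_{s(a)},\,e_{t(a)})&\text{for the sign }-,\\ (a\ba,\,\ba a)&\text{for the sign }+,\end{cases}
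    \qquad \epsilon=|F|=|G|.
\end{equation}
A \textit{marked pair} in a product of necklaces is an occurrence of some $a\in Q_1$ together with an occurrence of $\ba$. By symmetry, each operator is a sum over marked pairs: move the marked necklaces to the front, rotate them, and apply the rule
\begin{align}
    \Delta^\pm:&\quad[au][\ba v]\mapsto2[uFvG],&&[au\ba v]\mapsto-[Gu][Fv],\label{eq:rule}\\
    \Delta_\gr^\pm:&\quad[au][\ba v]\mapsto(-1)^{|u|+\epsilon|v|}[uFvG],&&[au\ba v]\mapsto(-1)^{|u|+\epsilon(|u|+1)}[Gu][Fv].\label{eq:rulegr}
\end{align}

\subsection{Matrices and representation varieties}\label{sec:matrices}

Fix dualisable objects $c_\nu$ and put $c=\bigoplus_\nu c_\nu$. A \textbf{matrix} over a commutative monoid $A$ is an element of $M(A):=\uC(c\otimes c^\vee,A)$. We write it as $X_{ij}$, where $i$ names the input $c$ and $j$ names the input $c^\vee$. A monomial in such \textit{entries} denotes the tensor product of the maps, in the order written, followed by multiplication in $A$. An index that occurs twice, once in each position, means that the two inputs are joined by the coevaluation. The other indices name the remaining inputs, and are matched using $\sigma$ when monomials are added or compared. Thus indices are only labels and have no parity. Postcomposing with a map out of $A$ commutes with joining indices.

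Let $\mathbf1_{ij}$ be the evaluation followed by the unit of $A$. Commutativity of $A$, equation \eqref{eq:koszul} and the snake identities give the two rules by which we calculate:
\[
    X_{ij}Y_{kl}=(-1)^{|X||Y|}Y_{kl}X_{ij},\qquad \mathbf1_{im}X_{mj}=X_{ij}=X_{im}\mathbf1_{mj}.
\]
Hence $(XY)_{ij}=X_{im}Y_{mj}$ makes $M(A)$ a superalgebra, functorially in $A$, and $\str(X)=X_{ii}\in\uC(1,A)$ vanishes on supercommutators.

The \textit{constant} matrices are the elements of $M(1)$. They correspond bijectively to maps $f\in\uC(c,c)$ via $\hat f=\mathbf1\circ(f\otimes\id)$, and
\begin{equation}\label{eq:const}
    X_{mj}\hat f_{im}=\big(X\circ(f\otimes\id)\big)_{ij},\qquad X_{im}\hat f_{mj}=\big(X\circ(\id\otimes f^\vee)\big)_{ij}.
\end{equation}
The projections onto the $c_\nu$ give idempotent matrices $e_\nu$. By \eqref{eq:const}, an odd map $\iota$ satisfies $\iota^2=\id$ exactly when $J:=\hat\iota$ satisfies $J^2=-\mathbf1$.

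For $a\in\dQ_1$ let $h_a^\vee=c_{s(a)}\otimes c_{t(a)}^\vee$. We define $\cO=S\big(\bigoplus_{a\in\dQ_1}V_a\big)$ in three settings.
\begin{itemize}
    \item \textit{Plain.} All arrows are even, $V_a=h_a^\vee$, and $\cO=Sh^\vee$. No parity structure is needed.
    \item \textit{Queer.} All arrows are even, and $\iota=\bigoplus\iota_\nu$ is a sum of odd involutions of the $c_\nu$. The object $V_a$ is the cokernel of $\iota\otimes\id-\id\otimes\iota^\vee:\pi\otimes h_a^\vee\to h_a^\vee$, and $\cO=S\widetilde h^\vee$.
    \item \textit{Graded.} Reversed arrows are odd, $V_a=\pi^{|a|}\otimes h_a^\vee$, and $\cO=Sh_\gr^\vee$.
\end{itemize}
By construction and \eqref{eq:const}, $\cO$ has the following universal property.
\begin{quote}
    (U)\quad A monoid map $\cO\to A$ is the same as a family of matrices $X_a\in e_{s(a)}M(A)e_{t(a)}$ of parity $|a|$, which in the queer setting commute with $J$.
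\end{quote}
We denote the universal matrices in $M(\cO)$ by the arrows themselves, so that every path is a matrix. Since $\otimes$ preserves colimits, a map out of $\cO$ is determined by its values on monomials in the entries of arrows. In the three settings, the trace maps are the superalgebra maps to $\uC(1,\cO)$ from $S\cN$, $S\Pi\cN$ and $S\cN_\gr$ given by
\[
    \tr[w]=\str(w),\qquad\otr[w]=\str(wJ),\qquad\tr_\gr[w]=\str(w).
\]

\begin{lem}\label{lem:Omega}
Let $a\in Q_1$, and let $F\in e_{s(a)}M(A)e_{s(a)}$ and $G\in e_{t(a)}M(A)e_{t(a)}$ have equal parity. In the queer setting, suppose that they are even and commute with $J$. Then there is a unique map $V_a\otimes V_{\ba}\to A$ sending $a_{ij}\otimes\ba_{kl}$ to
\[
    \Omega(F,G)_{ijkl}=\begin{cases}F_{il}G_{kj}&\text{(plain, graded),}\\ (JF)_{il}G_{kj}-F_{il}(JG)_{kj}&\text{(queer).}\end{cases}
\]
It is even in the plain setting and odd in the other two.
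\end{lem}
\begin{proof}
We need only check that, in the queer setting, $\Omega$ descends to the cokernels. For $V_a$ this follows from \eqref{eq:const} and
\[
    \Omega_{mjkl}J_{im}=F_{il}G_{kj}+(JF)_{il}(JG)_{kj}=\Omega_{imkl}J_{mj}.
\]
It follows for $V_{\ba}$ because $\Omega(F,G)_{ijkl}=-\Omega(G,F)_{klij}$.
\end{proof}

\begin{defn}\label{defn:ops}
Take $(F,G)$ as in \eqref{eq:FG}, and let $\phi_a:V_a\otimes V_{\ba}\to\cO$ be the resulting maps, for $a\in Q_1$. In the plain setting, $\{-,-\}^\pm$ is the antisymmetric bi-derivation of $\cO$ given by the $\phi_a$ and vanishing on all other pairs of arrows. In the queer and graded settings, let $\phi:S^2(\bigoplus V_a)\to\cO$ equal $\phi_a$ on each summand $V_a\otimes V_{\ba}$ and zero on the other summands. Then $\widetilde\Delta^\pm$ and $\nabla^\pm$, respectively, are the operators $D_\phi$.
\end{defn}

\begin{rem}
In \cite{Per} these maps are drawn as string diagrams, and the difference of two insertions of $J$ is called a chord. The direction of the chord and the order of the odd factors affect only the overall sign of an operator. We have fixed these signs to fit the normalisations $2\br-\delta$ and $\br_\gr+\delta_\gr$ used there.
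\end{rem}

\section{A commuting substitution and the Poisson story}\label{sec:subst}

Fix one of the three settings and one of the two signs.

\begin{constr}
For each $a\in\dQ_1$ introduce a new arrow $y_a$ of parity $|a|$. It is parallel to $a$ for the sign $-$, and opposite to $a$ for the sign $+$. Define $V_{y_a}$ by the same recipe as $V_a$, and let
\[
    P=\bigotimes_{a\in\dQ_1}(1\oplus V_{y_a})
\]
be the tensor product of the square-zero extensions of $1$ by these objects. Each $y_a$ is a matrix over the commutative monoid $P$, and a product of two entries of the same $y_a$ vanishes. By (U) there is a monoid map
\[
    \Phi:\cO\to P\otimes\cO,\qquad\Phi(a)=\begin{cases}a+y_a&\text{for the sign }-,\\ a+ay_aa&\text{for the sign }+.\end{cases}
\]
Write $\dot a=\Phi(a)-a$. Finally, for $a\in Q_1$, applying Lemma \ref{lem:Omega} to the mutually reverse arrows $y=y_a$ and $\by=y_{\ba}$ gives a constant pairing
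\[
    \omega_a:V_y\otimes V_{\by}\to1,\qquad y_{mn}\otimes\by_{pq}\mapsto\Omega(e_{s(y)},e_{t(y)})_{mnpq}.
\]
\end{constr}

\begin{lem}\label{lem:commute}
The map $\Psi=(\id_P\otimes\Phi)\circ\Phi:\cO\to P\otimes P\otimes\cO$ satisfies $(\sigma_{P,P}\otimes\id)\circ\Psi=\Psi$.
\end{lem}
\begin{proof}
Both sides are monoid maps, so by (U) we may compare them on an arrow $a$. Let $y$ and $z$ be the copies of $y_a$ in the two factors $P$. For the sign $-$ we have $\Psi(a)=a+y+z$. For the sign $+$,
\[
    \Psi(a)=(a+aza)+(a+aza)\,y\,(a+aza)=a+aya+aza+ayaza+azaya,
\]
since $azayaza$ contains two entries of $z$. Both expressions are symmetric in $y$ and $z$.
\end{proof}

\begin{lem}\label{lem:contract}
For $a\in Q_1$ and $(F,G)$ as in \eqref{eq:FG}, we have $(\omega_a\otimes\id)\big(\dot a_{ij}\,\dot{\ba}_{kl}\big)=\Omega(F,G)_{ijkl}$.
\end{lem}
\begin{proof}
For the sign $-$ this is the definition of $\omega_a$. For the sign $+$, since $a$, $y$ and $\by_{pq}\ba_{ql}$ are even,
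\[
    (aya)_{ij}(\ba\,\by\,\ba)_{kl}=y_{mn}\by_{pq}\cdot a_{im}\ba_{ql}\cdot\ba_{kp}a_{nj}.
\]
The pairing $\omega_a$ joins $m$ to $q$ and $p$ to $n$, which gives $(a\ba)_{il}(\ba a)_{kj}$. In the queer setting it gives $(aJ\ba)_{il}(\ba a)_{kj}-(a\ba)_{il}(\ba Ja)_{kj}$ instead, and $J$ commutes with arrows.
\end{proof}

The first consequence is the Poisson statement of \cite[\S3]{Per}. It is not needed for Theorem \ref{thm:main}.

\begin{prop}
$(Sh^\vee,\{-,-\}^\pm)$ is a Poisson algebra in $\cC$, and $\tr$ intertwines $\br^\pm$ with $\{-,-\}^\pm$.
\end{prop}
\begin{proof}
Let $W=\bigoplus_aV_{y_a}$. The component $\partial:\cO\to W\otimes\cO$ of $\Phi$ is a derivation. Using Greek letters to name factors $W$, write $f_\alpha$ for $\partial f$ and $f_{\alpha\beta}$ for $(\id\otimes\partial)\partial f$. Lemma \ref{lem:commute} gives $f_{\alpha\beta}=f_{\beta\alpha}$. Extend the $\omega_a$ to an antisymmetric pairing $\omega^{\alpha\beta}$ on $W$, zero on all other pairs of summands. By Lemma \ref{lem:contract} the bi-derivations $\{f,g\}$ and $\omega^{\alpha\beta}f_\alpha g_\beta$ agree on generators, hence everywhere. The Leibniz rule now gives
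\[
    \{f,\{g,h\}\}=T(f,g,h)-T(g,h,f),\qquad T(f,g,h)=\omega^{\alpha\beta}\omega^{\gamma\lambda}f_\alpha\,g_{\beta\gamma}\,h_\lambda,
\]
whose cyclic sum is zero. In $\{\str(au),\str(\ba v)\}$ the displayed pair $a,\ba$ contributes $F_{il}G_{kj}u_{ji}v_{lk}=\str(uFvG)$, the trace of its contribution to $\br^\pm$. Pairs in the opposite order follow by antisymmetry.
\end{proof}

\section{The BV story, graded and ungraded}\label{sec:BV}

We now work in the queer or the graded setting, and write $D$ for $\widetilde\Delta^\pm$ or $\nabla^\pm$. The two propositions below are Parts 1 and 2 of Theorem \ref{thm:main}.

\begin{prop}\label{prop:BV}
$D$ is a BV operator.
\end{prop}
\begin{proof}
The operator is odd, kills the unit, and has order $\leq2$ by Lemma \ref{lem:diffops}. The object $P$ is a direct sum indexed by the subsets of $\dQ_1$. Let $\omega:P\to1$ be the odd map equal to $\omega_a$ on the summand indexed by $\{a,\ba\}$, for each $a\in Q_1$, and to zero on all others. Then
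\begin{equation}\label{eq:factor}
    D=(\omega\otimes\id)\circ\Phi.
\end{equation}
Indeed, $\Phi$ sends a monomial in the entries of arrows to the sum of all ways of dotting some of its factors. The map $\omega$ kills a term unless the dotted factors are exactly one entry of some $a$ and one entry of $\ba$. By Lemma \ref{lem:contract}, the surviving terms are those of \eqref{eq:Df}.

From \eqref{eq:factor} and \eqref{eq:koszul} we get $D^2=-(\omega\otimes\omega\otimes\id)\circ\Psi$. As $\omega$ is odd, $(\omega\otimes\omega)\circ\sigma_{P,P}=-\omega\otimes\omega$. Lemma \ref{lem:commute} therefore gives $D^2=-D^2$, so $D^2=0$.
\end{proof}

\begin{rem}
The expression $a+aya$ is the first-order part of $(a^{-1}-y)^{-1}$. So the augmented operator is built from translations of the formal variables $a^{-1}$ in the same way that the classical one is built from translations of the $a$. This explains Lemma \ref{lem:commute}, although its proof needs no inverses.
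\end{rem}

\begin{prop}\label{prop:trace}
We have $\widetilde\Delta^\pm\circ\otr=\otr\circ\Delta^\pm$ and $\nabla^\pm\circ\tr_\gr=\tr_\gr\circ\Delta_\gr^\pm$.
\end{prop}
\begin{proof}
The trace of a product of necklaces is a monomial with all its indices joined. By \eqref{eq:Df}, $D$ acts on it as a sum over marked pairs: the entries $a_{ij}\ba_{kl}$ are moved to the front and replaced by $\Omega(F,G)_{ijkl}$. Reordering and rotating necklaces produces the same signs as moving the corresponding entries. In the queer setting we may also move $J$ past marked arrows, since $Ja=aJ$ holds already in $V_a$. It therefore suffices to recover the rules \eqref{eq:rule} and \eqref{eq:rulegr}.

In the graded setting, the marked pair contributes
\begin{align*}
    a_{ij}u_{ji}\,\ba_{kl}v_{lk}&\mapsto(-1)^{|u|}F_{il}G_{kj}u_{ji}v_{lk}=(-1)^{|u|+\epsilon|v|}\,\str(uFvG),\\
    a_{ij}u_{jk}\ba_{kl}v_{li}&\mapsto(-1)^{|u|}F_{il}G_{kj}u_{jk}v_{li}=(-1)^{|u|+\epsilon(|u|+1)}\,\str(Gu)\,\str(Fv),
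\end{align*}
which is \eqref{eq:rulegr}. In the queer setting, paths are even and commute with $J$, and $J^2=-\mathbf1$. So
\begin{align*}
    a_{ij}(uJ)_{ji}\,\ba_{kl}(vJ)_{lk}&\mapsto\big((JF)_{il}G_{kj}-F_{il}(JG)_{kj}\big)(uJ)_{ji}(vJ)_{lk}\\
    &=-\str(uJ\cdot JF\cdot vJ\cdot G)-\str(uJ\cdot F\cdot vJ\cdot JG)=2\,\otr[uFvG],\\
    a_{ij}u_{jk}\ba_{kl}(vJ)_{li}&\mapsto\big((JF)_{il}G_{kj}-F_{il}(JG)_{kj}\big)u_{jk}(vJ)_{li}\\
    &=-\str(Gu)\,\str(Fv)-\otr[Gu]\,\otr[Fv].
\end{align*}
Every path $w$ equals $-\frac12$ times the supercommutator of $J$ and $Jw$, so $\str(Gu)=0$. This leaves \eqref{eq:rule}.
\end{proof}

\section{Injectivity of the trace maps and IBL algebra structure}\label{sec:inj}

We use the following theorem of Day \cite{Day} (see also \cite{IK}), for categories enriched in the category $\smod$ of $R$-supermodules. If $\cB$ is a small symmetric monoidal supercategory, then its supercategory of enriched presheaves is cocomplete and closed symmetric monoidal, and the Yoneda embedding is fully faithful and strong symmetric monoidal.

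\begin{constr}\label{constr:brauer}
Let $E$ be a superalgebra, $L$ a supermodule, and $\theta:E\to L$ an even map that kills supercommutators. We recall the oriented Brauer supercategory $\cB$ with strands labelled by $E$ (compare \cite{KL,MS,SS}). Its objects are words in $c$ and $c^\vee$. A \textit{diagram} $x\to x'$ is a bijection from the letters $c$ of $x$ and $c^\vee$ of $x'$ to the letters $c^\vee$ of $x$ and $c$ of $x'$, thought of as a set of oriented strands. Put
\[
    \cB(x,x')=SL\otimes\bigoplus_{\text{diagrams }d:\,x\to x'}\ \bigotimes_{\text{strands of }d}E.
\]
All tensor products are taken in $\smod$, so that reordering labels introduces Koszul signs. The monoidal product juxtaposes diagrams and composition stacks them; both multiply the coefficients in $SL$. After stacking, the labels along each component are multiplied in the order in which they are met. A closed component with label $w$ is then replaced by the coefficient $\theta(w)$, which does not depend on the starting point because $\theta$ kills supercommutators.

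As $E$ is associative and $SL$ is supercommutative, the result of several such operations depends only on the glued diagram and the positions of the original labels on it. This gives associativity and \eqref{eq:koszul}, with $\sigma$ a crossing of strands labelled by $1$. Cups and caps labelled by $1$ exhibit $c^\vee$ as dual to $c$.

Let $\cC$ be the category of enriched presheaves on $\cB$ and even maps between them. The parity shift $\pi$ of the unit presheaf has an odd isomorphism to $1$. By Day's theorem and \S\ref{sec:parity}, $\cC$ is a $\otimes$-cocomplete symmetric monoidal $\Pi$-category, and $\cB$ is a full monoidal subcategory of $\uC$. In particular $\uC(1,1)=SL$. Sending $w\in E$ to the cap $c\otimes c^\vee\to1$ labelled by $w$ is a superalgebra map
\begin{equation}\label{eq:taut}
    E\to M(1),\qquad\text{under which}\quad\str(w)=\theta(w).
\end{equation}
\end{constr}

\begin{thm}\label{thm:inj}
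Each of $\tr$, $\otr$ and $\tr_\gr$ has a left inverse, for a suitable choice of the category $\cC$, the objects $c_\nu$ and (in the case of $\otr$) the involutions $\iota_\nu$.
\end{thm}
\begin{proof}
For $\tr$ and $\tr_\gr$, take $E=R\dQ$ with the appropriate grading, $L=\cN$ or $\cN_\gr$, and $\theta(w)=[w]$. For $\otr$, let $E=R\dQ\oplus R\dQ J$, where $J$ is odd, commutes with paths and squares to $-1$. Take $L=\Pi\cN$ and $\theta(u+wJ)=[w]$. This map is even. It kills supercommutators, because those of two elements of equal parity lie in $R\dQ$, while $[u,wJ]=(uw-wu)J$.

Apply Construction \ref{constr:brauer}. Through \eqref{eq:taut}, the idempotents $e_\nu\in E$ split $c$ in $\cC$ as $\bigoplus c_\nu$. Each $c_\nu$ is dualisable, being a summand of a dualisable object in a category where idempotents split. In the queer setting, $J\in E$ maps to $\hat\iota$ for an odd involution $\iota$ that preserves the summands.

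Form $\cO$ from these data. By (U), the images in $M(1)$ of the arrows of $E$ define a monoid map $\rho:\cO\to1$. Composition with $\rho$ is a superalgebra map $\uC(1,\cO)\to\uC(1,1)=SL$. By \eqref{eq:taut}, it sends $\tr[w]$ or $\tr_\gr[w]$ to $\theta(w)=[w]$, and $\otr[w]$ to $\theta(wJ)=[w]$. It is therefore a left inverse.
\end{proof}

It remains to deduce Part 3 of Theorem \ref{thm:main}.

\begin{cor}
The operators $\Delta^\pm$ and $\Delta_\gr^\pm$ are BV operators, and the identities \eqref{eq:IBL} hold on $\Pi\cN$ and on $\cN_\gr$ for both signs.
\end{cor}
\begin{proof}
Let $\Delta$ be one of these operators on $SL$. It is odd, has order $\leq2$ and kills the unit. By Propositions \ref{prop:BV} and \ref{prop:trace} the image of $\Delta^2$ lies in the kernel of the trace map, for every choice of $\cC$. Hence $\Delta^2=0$ by Theorem \ref{thm:inj}.

The axioms are read off in the standard way (compare \cite[\S2]{PP}). The coefficients $2$ and $-1$ in $\Delta^\pm$ only rescale the homogeneous components of $\Delta^2$ by units, so we ignore them. The components $S^3L\to L$ and $L\to L$ are $\br(\br\otimes\id)\mathfrak S_3$ and $\br\,\delta$, so both of these vanish. The components $L\to S^3L$ and $S^2L\to S^2L$ are then induced by
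\[
    2(\delta\otimes\id)\delta\qquad\text{and}\qquad\delta\,\br+2(\br\otimes\id)(\id\otimes\sigma)(\delta\otimes\id)\mathfrak S_2.
\]
Compose them with the maps $S^nL\to L^{\otimes n}$ that sum over all permutations. Since $\delta$ is symmetric, the results are $4$ times the second expression in \eqref{eq:IBL} and $2$ times the last. As $2$ is invertible, these expressions vanish too.
\end{proof}

\end{document}
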